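\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
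\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Plane cubics without linear determinantal representations]
{A positive proportion of plane cubics fail the local-global principle
for linear determinantal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every smooth plane cubic over a local field is cut out by the determinant
of a $3\times3$ matrix of linear forms. Ishitsuka showed that a positive
proportion of smooth plane cubics over $\Q$ have no such representation,
assuming the conjecture of Bhargava--Kane--Lenstra--Poonen--Rains.
We prove this unconditionally, over every global field of characteristic
different from $2$ and $3$, and with arbitrary non-empty open conditions
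at finitely many places. Over the function fields among these, we also prove
that a positive proportion of cubics do have a representation, under the
same conditions. The key result is that all but an arbitrarily small
proportion of the elliptic curves of height at most $X^{12}$ are Jacobians
of plane cubics of height $O(X)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^2$ be a smooth cubic curve over a field $k$.
A \emph{linear determinantal representation} of $C$ over $k$ is a
$3\times3$ matrix of $k$-linear forms whose determinant is an equation of $C$.
Over a local field one always exists \cite[Corollary 8.3]{Ish15}.
So a cubic over a global field \emph{fails the local-global principle}
for such representations exactly when it has none over that field.

Ishitsuka \cite[Theorem 1.1]{Ish15} proved that a positive proportion of
smooth plane cubics over $\Q$ admit a representation. He also proved that
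a positive proportion fail the local-global principle, provided that the
conjecture of Bhargava--Kane--Lenstra--Poonen--Rains \cite{BKLPR15} holds.
Following Bhargava \cite{Bha14}, he obtains cubics from elements of
$3$-Selmer groups. The conjecture supplies a positive proportion of elliptic
curves with rank zero and non-trivial $3$-Selmer group. As far as we know,
this input is still unproved.

In this paper we remove the conjecture. We also allow other base fields and
arbitrary local conditions. Throughout, $k$ is a global field of
characteristic different from $2$ and $3$. We regard a plane cubic $C$ with
coefficients $a_0,\dots,a_9$ as a point of $\PP^9(k)$, of height
$H(C)=\prod_v\max_i|a_i|_v$. A \emph{positive proportion} means a set of
positive lower density for this height. Over $\Q$, such a set also has
positive lower density when integral forms are ordered by their largest
coefficient, as in \cite{Ish15}.

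In the next two theorems, $S_0$ is any finite set of places of $k$, possibly
empty, and $U_v\subset\PP^9(k_v)$ is any non-empty open set for $v\in S_0$.

\begin{theorem}[See Theorem \ref{precise}]\label{fail}
A positive proportion of smooth plane cubics over $k$ lie in $U_v$ for all
$v\in S_0$ and have Jacobian with trivial Mordell--Weil group.
These cubics fail the local-global principle for the existence of linear
determinantal representations.
\end{theorem}

The same method treats the other half of Ishitsuka's theorem.

\begin{theorem}[See Theorem \ref{precise}]\label{admit}
Assume one of the following.
\begin{enumerate}[(i)]
\item The field $k$ is a function field.
\item The field $k$ is a number field, and every elliptic curve $E$ over $k$
with $E(k)[2]=0$ and $\#\Sel_2(E)=2$ has rank one.
\end{enumerate}
Then a positive proportion of smooth plane cubics over $k$ lie in $U_v$ for
all $v\in S_0$ and admit a linear determinantal representation over $k$.
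\end{theorem}

The hypothesis in (ii) follows from the finiteness of Tate--Shafarevich
groups. For $k=\Q$ it is a special case of the Selmer converse theorem
announced in the preprint \cite{OAI26}; see \cite[Corollary 1.3 (ii)]{CTS26}.
None of our proofs uses that preprint.

Both theorems rest on a way of passing from elliptic curves to cubics that
needs no non-trivial Selmer element. Recall that the number of isomorphism
classes of elliptic curves over $k$ of height at most $X^{12}$ has order
$X^{10}$ (see Section \ref{Cubics} for the height, and \cite{BSW26}).

\begin{theorem}[See Theorem \ref{transfer}]\label{jac}
For every $\eps>0$ there is $c>0$ with the following property.
For large $X$, all but at most $\eps X^{10}$ of the isomorphism classes of
elliptic curves over $k$ of height at most $X^{12}$ are Jacobians of smooth
plane cubics of height at most $cX$.
\end{theorem}

The order of magnitude $X$ is optimal, because $H(\Jac(C))\ll H(C)^{12}$.

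The idea is to give up local solubility at one place $q$. If a class in
$H^1(k,E[3])$ satisfies the Selmer conditions away from $q$, then by
reciprocity it is still represented by a plane cubic. This observation is
familiar from the period-index problem (see \cite{Cla06}). Poitou--Tate
duality produces non-zero classes of this kind even when $\Sel_3(E)=0$.
We show that, for most $E$, the place $q$ can be chosen in a finite set
\emph{independent of $E$}, even if the class is prescribed at finitely many
other places. The cost in height is then a bounded factor.

The same argument for $E[2]$ shows that a fixed finite set of quadratic twists
suffices to bring the $2$-Selmer rank of most curves with square-free
discriminant to $0$ or to $1$. This provides the curves of rank zero.
Over $\Q$, a positive proportion of elliptic curves were known to have rank
zero, by Bhargava--Shankar \cite{BS15b}. Over global fields,
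Bhargava--Shankar--Wang \cite{BSW26} have computed average sizes of Selmer
groups, but these averages alone do not produce curves of rank zero.

Several ingredients adapt earlier work. The estimate in the cusp
(Proposition \ref{small}) is a coarse form of those in
\cite{BS15a,BS15b,BSW26}. Equidistribution of Selmer elements under
localization was used by Bhargava--Skinner \cite[\S4]{BSk14}.
The method of changing a $2$-Selmer group by twisting is that of
Mazur--Rubin \cite{MR10} and Klagsbrun--Mazur--Rubin \cite{KMR13}.

Section \ref{Prel} collects the facts we need on genus one models and duality.
Section \ref{Count} contains the counting arguments. We apply them to
$2$-Selmer groups in Section \ref{Twists}, and to cubics in
Section \ref{Cubics}, where Theorem \ref{jac} is proved.
Theorems \ref{fail} and \ref{admit} are proved in Section \ref{LG}.

\begin{remark}
One expects that exactly half of all smooth plane cubics admit a
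representation. We do not prove this, and we do not compute our lower bounds.
The expectation comes from the belief that 100\% of the Jacobians have rank
at most one. By Theorem \ref{jac}, that statement would imply the same
statement for elliptic curves ordered by height.
We also do not prove Theorem \ref{fail} for everywhere locally soluble cubics,
which the conditional argument of \cite{Ish15} provides.
We come within one place of it, and that place can be any given
finite place (Proposition \ref{oneplace}).
\end{remark}

\begin{notation}
We write $\A$ for the ad\`ele ring of $k$, $|\cdot|_v$ for the normalized
absolute values, and $|u|$ for the norm of an id\`ele $u$. At a finite place
$v$, the valuation ring is $\OO_v$, the residue field is $\kappa_v$, and
$Nv=\#\kappa_v$. For $b=(A,B)$ we put
\[
\Delta(b)=4A^3+27B^2,\qquad t\cdot b=(t^4A,t^6B),\qquad b^d=(d^2A,d^3B).
\]
Let $\BB$ be the open subscheme $\Delta\ne0$ of the affine plane.
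For $b\in\BB$, let $E_b$ be the elliptic curve $y^2=x^3+Ax+B$.
Thus $E_{t\cdot b}\cong E_b$, and $E_{b^d}$ is the quadratic twist of $E_b$
by $d$.
\end{notation}

\section{Preliminaries on genus one models and Selmer groups}\label{Prel}

\subsection{Binary quartics and ternary cubics}

Let $n\in\{2,3\}$ and $G=\PGL_n$. For $n=2$, let $V$ be the space of binary
quartic forms, and put $w=2$. For $n=3$, let $V$ be the space of ternary cubic
forms, and put $w=1$. In both cases $w\dim V=10$, and $G$ acts on $V$ by
$(gf)(\mathbf x)=\det(g)^{-w}f(\mathbf xg)$.
Let $C(f)$ be the curve $y^2=f$ if $n=2$, and $f=0$ if $n=3$. Put
\[
\sigma(b)=x^3z+Axz^3+Bz^4\quad(n=2),\qquad
\sigma(b)=y^2z-x^3-Axz^2-Bz^3\quad(n=3).
\]
The classical invariants give a $G$-invariant map $\pi$ from $V$ to the affine
plane, defined over $\Z[1/6]$, with $\pi(\sigma(b))=b$ and
$\pi(t^wf)=t\cdot\pi(f)$. We write $V^\circ=\pi^{-1}(\BB)$.
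For the following facts, see \cite{Fis08,CFOSS08,ONe02,BS15a,BS15b}.

\begin{proposition}\label{models}
Let $F$ be a field of characteristic different from $2$ and $3$, and let
$b\in\BB(F)$.
\begin{enumerate}[(i)]
\item The curve $C(f)$ is smooth if and only if $f\in V^\circ$, and then its
Jacobian is $E_{\pi(f)}$. The map $V^\circ\to\BB$ is smooth, and its geometric
fibres are single orbits. The stabilizer of $\sigma(b)$ is $E_b[n]$, acting
by translations.
\item For $f\in V(F)$ with $\pi(f)=b$, let $\cl(f)\in H^1(F,E_b[n])$ be the
class of the torsor $\{g: g\sigma(b)=f\}$. Then $\cl$ identifies the
$G(F)$-orbits of such forms with the kernel of the map
\[
\ob\colon H^1(F,E_b[n])\longrightarrow H^1(F,G)\subset\Br(F)[n].
\]
\item We have $\cl(f)=0$ if and only if $f$ has a root in $\PP^1(F)$
(for $n=2$), or $C(f)$ has an $F$-rational flex (for $n=3$).
We have $C(f)(F)\neq\emptyset$ if and only if $\cl(f)$ lies in the Kummer
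image of $E_b(F)/nE_b(F)$.
\item The map $\ob$ vanishes on the Kummer image. Up to sign,
$\ob(\xi+\eta)-\ob(\xi)-\ob(\eta)$ is the cup product of $\xi$ and $\eta$
for the Weil pairing.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{integral}
Let $v\nmid6$ be a finite place. If $f\in V^\circ(k_v)$ satisfies
$\pi(f)\in\OO_v^2$ and $C(f)(k_v)\ne\emptyset$, then
$f\in G(k_v)V(\OO_v)$.
\end{lemma}

\begin{proof}
By the minimisation theorem \cite[Theorem 3.4]{CFS10}, there are
$u\in k_v^\times$ and $g\in G(k_v)$ such that $u^wgf$ is integral and
$u\cdot\pi(f)$ defines a minimal Weierstrass equation.
As $\pi(f)$ is integral, we have $u^{-1}\in\OO_v$. So $gf$ is integral.
\end{proof}

\subsection{Twisted forms}

We must also count classes with non-zero obstruction. For this we use pure
inner forms, as in \cite{BGW15}. For $\alpha\in H^1(F,G)$, choose a
$G$-torsor $P_\alpha$ of class $\alpha$. The group
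$G_\alpha=\operatorname{Aut}(P_\alpha)$ acts on the vector space
$V_\alpha=P_\alpha\times^GV$, and $\pi$ is defined on $V_\alpha$.
For $f\in V_\alpha^\circ(F)$ with $\pi(f)=b$, let $\cl(f)$ be the class of the
$E_b[n]$-torsor $\{p\in P_\alpha:[p,\sigma(b)]=f\}$.
Then $\cl$ identifies the $G_\alpha(F)$-orbits above $b$ with
$\ob^{-1}(\alpha)$. A point of $P_\alpha$ over an extension of $F$ gives an
isomorphism $(G,V)\cong(G_\alpha,V_\alpha)$ over that extension, which
preserves $\pi$ and $\cl$.

\begin{lemma}\label{compact}
Let $F=k_v$ and $\alpha\in H^1(F,G)$.
\begin{enumerate}[(i)]
\item If $W\subset V^\circ_\alpha(F)$ is compact, then $G_\alpha(F)W$ is closed
in $V^\circ_\alpha(F)$.
\item If $K\subset\BB(F)$ is compact, there is a compact set
$W\subset V^\circ_\alpha(F)$ such that $G_\alpha(F)W$ contains every
$f\in V_\alpha(F)$ with $\pi(f)\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
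By Proposition \ref{models} (i), the morphism
$G_\alpha\times V_\alpha^\circ\to V_\alpha^\circ\times_\BB V_\alpha^\circ$,
$(g,f)\mapsto(gf,f)$, is finite. It is therefore proper on $F$-points, and
$G_\alpha(F)$-equivalence is a closed relation on $V^\circ_\alpha(F)$.
This proves (i).

It suffices to prove (ii) for a small compact neighbourhood of a point $b_0$.
The $n$-torsion is finite \'etale over $\BB$, so $E_b[n]\cong E_{b_0}[n]$ for
$b$ near $b_0$. Hence the finite group $H^1(F,E_b[n])$ has constant order $h$.
Represent the $h$ classes above $b_0$ by points $f_i\in V_{\alpha_i}(F)$, and
choose continuous local sections $s_i$ of $\pi$ with $s_i(b_0)=f_i$.
Since equivalence is closed, the classes $\cl(s_i(b))$ stay distinct near
$b_0$. So they exhaust $H^1(F,E_b[n])$. Take for $W$ the union of the images
of those $s_i$ with $\alpha_i=\alpha$.
\end{proof}

\subsection{Relaxed Selmer groups}

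Let $E$ be an elliptic curve over $k$. Put $\HH_v=H^1(k_v,E[n])$, and let
$L_v\subset\HH_v$ be the Kummer image. For a finite set $\Sigma$ of places,
define the finite group
\[
\Sel_n^\Sigma(E)=\{\xi\in H^1(k,E[n]) : \xi_v\in L_v
\text{ for all }v\notin\Sigma\}.
\]
The next statements are local Tate duality, Poitou--Tate duality, and the
reciprocity law for $\Br(k)$; see \cite[Chapter I]{Mil06} and
\cite[\S4]{PR12}.

\begin{proposition}\label{duality}
\begin{enumerate}[(i)]
\item The cup product gives a perfect symmetric pairing
$\langle\ ,\ \rangle_v$ on $\HH_v$ with values in $\F_n$, and $L_v$ is its own
annihilator.
\item The image of $\Sel_n^\Sigma(E)$ in $\bigoplus_{v\in\Sigma}\HH_v$ is its
own annihilator.
\item If $\xi\in H^1(k,E[n])$ satisfies $\ob(\xi_v)=0$ for all places $v$ with
at most one exception, then $\ob(\xi)=0$.
\end{enumerate}
\end{proposition}

\begin{definition}
A finite place $q\nmid6$ is \emph{cyclic} for $b\in\BB(k)$, with respect to
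$n$, if $b\in\OO_q^2$, $\Delta(b)\in\OO_q^\times$, and $E_b(\kappa_q)[n]$ has
order $n$.
\end{definition}

At a cyclic place, $\HH_q$ has dimension $2$, and $L_q$ is the line of
unramified classes.

\section{Relaxed Selmer groups in families of elliptic curves}\label{Count}

\subsection{Settings}\label{Settings}

A \emph{box} in $\A$ is a product $D=\prod_vD_v$ of closed balls of positive
radius, with $D_v=\OO_v$ for almost all $v$. A box in $\A^m$ is a product of
$m$ boxes. Every compact subset of $\A^m$ lies in a box.
Give $\A/k$ volume one. For a box $D\subset\A$ and an id\`ele $u$, Poisson
summation and the product formula give the standard estimates
\begin{equation}\label{box}
\begin{aligned}
\#(k\cap uD)&=(\vol D+o(1))\,|u| &&\text{as }|u|\to\infty,\\
\#(k^\times\cap uD)&\ll_D|u| &&\text{for all }u.
\end{aligned}
\end{equation}

Let $S$ be a non-empty finite set of places which contains the archimedean
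places and the places dividing $6$. Fix $v_0\in S$. Our parameter is an
element $t\in k_{v_0}^\times$, regarded as an id\`ele with $t_v=1$ for
$v\ne v_0$. We put $T=|t|$ and let $T\to\infty$. By \eqref{box}, the rational
points of a box dilated by positive powers of $t$ become equidistributed
modulo any fixed finite set of places $q\notin S$ at which the box is
$\OO_q^m$.

\begin{definition}
An \emph{$S$-window} is a product $K=\prod_vK_v$, where $K_v\subset\BB(k_v)$
is compact for $v\in S$, and $K_v=\OO_v^2$ for $v\notin S$. We put
$K(t)=k^2\cap t\cdot K$. For $q\notin S$, let $K^{[q]}$ be the
$(S\cup\{q\})$-window obtained by replacing $K_q$ with
$\{b\in\OO_q^2:\Delta(b)\in\OO_q^\times\}$.
\end{definition}

If $q\notin S$ is cyclic for $b\in K(t)$, then $b\in K^{[q]}(t)$.
For the rest of this section, fix $n$ and an $S$-window $K$, and put
\[
\mathcal R(t)=\{(b,\xi): b\in K(t),\ 0\ne\xi\in\Sel_n^S(E_b)\}.
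\]
For such a pair, $\ob(\xi)$ belongs to the finite set $\mathfrak A$ of classes
in $H^1(k,G)$ that are trivial outside $S$. For each $\alpha\in\mathfrak A$,
fix a basis of $V_\alpha$, using the monomials when $\alpha=0$.
For $v\notin S$, fix an isomorphism $\iota_v\colon V(k_v)\to V_\alpha(k_v)$
coming from a point of $P_\alpha(k_v)$. An integral model of $P_\alpha$ has
$\OO_v$-points for almost all $v$, by Lang's theorem and Hensel's lemma.
So we may assume that, for almost all $v$, the lattice $\iota_vV(\OO_v)$ is
spanned by the chosen basis.

\subsection{Small representatives}

\begin{proposition}\label{small}
For every $\eps>0$ there are boxes $D_\alpha\subset V_\alpha(\A)$,
$\alpha\in\mathfrak A$, with the following property. For large $T$, all but at
most $\eps T^{10}$ pairs $(b,\xi)\in\mathcal R(t)$ have the form
$(\pi(f),\cl(f))$ with
\[
f\in V_\alpha(k)\cap t^wD_\alpha,\qquad \alpha=\ob(\xi).
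\]
In particular, $\#\mathcal R(t)\ll T^{10}$.
\end{proposition}

\begin{proof}
We treat each $\alpha$ separately. For $v\in S$, let $W_v$ be given by
Lemma \ref{compact} (ii) for $K_v$. For $v\notin S$, let
$W_v=\iota_vV(\OO_v)$. Then $W=\prod_vW_v$ is compact in $V_\alpha(\A)$.
Suppose that $f\in V_\alpha(k)$ represents a pair in $\mathcal R(t)$.
By Lemmas \ref{integral} and \ref{compact}, we have
$t_v^{-w}f\in G_\alpha(k_v)W_v$ for all $v$. Also $f\in W_v$ for almost all
$v$. Therefore
\begin{equation}\label{adelic}
f\in t^wG_\alpha(\A)W.
\end{equation}

Suppose that $\alpha\ne0$. Since $n$ is prime, $G_\alpha$ is the projective
unit group of a division algebra. Hence $G_\alpha(\A)=G_\alpha(k)\omega$ with
$\omega$ compact \cite[Chapter IV, \S3]{Wei74}. Any box containing $\omega W$
works, with no exceptions.

Now let $\alpha=0$. Fix $\varpi\in k_{v_0}$ with $|\varpi|>1$. Let $\mathcal T$
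be the set of elements
$a=\operatorname{diag}(\varpi^{e_1},\dots,\varpi^{e_n})\in G(k_{v_0})$ with
integers $0=e_1\le\dots\le e_n$. Reduction theory \cite{Spr94} gives a compact
set $\omega$ with $G(\A)=G(k)\mathcal T\omega$. By \eqref{adelic}, each orbit
under consideration meets $t^wa\omega W$ for some $a\in\mathcal T$. Put
\[
s_i=|\varpi|^{e_{i+1}-e_i}\ge1,\qquad
\delta(a)=\begin{cases}s_1&(n=2),\\ s_1^2s_2^2&(n=3).\end{cases}
\]
Let $\omega'$ be the set of lower triangular unipotent matrices whose entries
below the diagonal lie in a fixed box centred at $0$. By \eqref{box}, the set
$G(k)\cap a\omega'a^{-1}$ has $\gg\delta(a)$ elements. Choose a box
$D\supset\omega'\omega W$. Stabilizers have order at most $n^2$, so an orbit
that meets $t^wa\omega W$ has $\gg\delta(a)$ points in $t^waD$.
The number of our orbits meeting $t^wa\omega W$ is thus
$\ll\nu(a)/\delta(a)$, where
\[
\nu(a)=\#\{f\in V^\circ(k)\cap t^waD:\cl(f)\ne0\}.
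\]

The element $t^wa$ multiplies the coefficient of a monomial $m$ by an id\`ele
of norm $\ell_m$, where
\[
\ell_{x^{4-j}z^j}=T^2s_1^{j-2}\quad(n=2),\qquad
\ell_{x^iy^jz^l}=Ts_1^{1-i}s_2^{l-1}\quad(n=3).
\]
In both cases $\prod_m\ell_m=T^{10}$. By \eqref{box}, the coefficient of $m$
takes $\ll1+\ell_m$ values, and it can be non-zero only if $\ell_m\gg1$.
Assume that $\nu(a)\neq0$, and let $f$ be counted by $\nu(a)$.

If $n=2$, the coefficient of $x^4$ in $f$ is non-zero, because $f$ has no
rational root. Hence $\ell_m\gg1$ for all $m$, and $\nu(a)\ll T^{10}$.

If $n=3$, the coefficients of $x^3,x^2y,x^2z$ do not all vanish, because
$C(f)$ is smooth. This gives $s_1\ll T$. The coefficients of $x^3,x^2y,xy^2$
do not all vanish, because $(1:0:0)$ is not a flex. This gives $s_2\ll T$.
So only $O((\log T)^2)$ elements $a$ occur, and $\ell_m\gg1$ for
$m\ne x^3,x^2y$. It follows that
\[
\frac{\nu(a)}{\delta(a)}\ll\frac{T^{10}}{s_1^2s_2^2}
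\Bigl(1+\frac{s_1^2s_2}{T}\Bigr)\Bigl(1+\frac{s_1s_2}{T}\Bigr)
\ll\frac{T^{10}}{\delta(a)}+T^9.
\]

In both cases, the elements $a$ with $\delta(a)>M$ account for
\[
\ll T^{10}\sum_{\delta(a)>M}\delta(a)^{-1}+T^9(\log T)^2
\]
orbits. The series $\sum_a\delta(a)^{-1}$ converges. So we may fix a large $M$,
and take for $D_0$ a box containing the finitely many sets $a\omega W$ with
$\delta(a)\le M$. The last assertion of the proposition follows from
\eqref{box}.
\end{proof}

\subsection{Localization at auxiliary places}

For a single curve, one would choose auxiliary places by Chebotarev's theorem.
We need one finite set of places that serves most curves.

\begin{definition}
A finite set $Q$ of places outside $S$ \emph{controls} $\Sel_n^S(E_b)$ if the
following holds. For every linear form $\lambda\colon\Sel_n^S(E_b)\to\F_n$,
including $\lambda=0$, there are a place $q\in Q$ cyclic for $b$ and an
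isomorphism $\phi\colon L_q\to\F_n$ such that $\lambda(\xi)=\phi(\xi_q)$ for
all $\xi$.
\end{definition}

\begin{proposition}\label{control}
Let $\mathcal P$ be an infinite set of places outside $S$, and let $\eps>0$.
There is a finite set $Q\subset\mathcal P$ which, for large $T$, controls
$\Sel_n^S(E_b)$ for all but at most $\eps T^{10}$ elements $b\in K(t)$.
\end{proposition}

\begin{proof}
Write $R=\Sel_n^S(E_b)$ and $\zeta=e^{2\pi i/n}$. For $\xi\in R$, put
$\psi_q(b,\xi)=0$ if $q$ is not cyclic for $b$. If $q$ is cyclic, put
\[
\psi_q(b,\xi)=\sum_{\phi\colon L_q\cong\F_n}\zeta^{\phi(\xi_q)}
=\begin{cases}n-1&(\xi_q=0),\\-1&(\xi_q\ne0).\end{cases}
\]
Let $\Psi=\sum_{q\in Q}\psi_q$. The number of pairs $(q,\phi)$ that induce a
given form $\lambda$ is
\[
\frac1{\#R}\sum_{\xi\in R}\zeta^{-\lambda(\xi)}\Psi(b,\xi).
\]
It is positive for every $\lambda$ if, for some $M$, we have
\begin{enumerate}[(a)]
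\item $\#R\le M$,
\item $\Psi(b,0)\ge\#Q/8$, and
\item $|\Psi(b,\xi)|\le\#Q/(8M)$ for all $\xi\neq0$.
\end{enumerate}

Since $\#\mathcal R(t)\ll T^{10}$, we can fix $M$ so that (a) fails for at most
$\eps T^{10}/4$ elements $b$. Fix boxes $D_\alpha$ as in
Proposition \ref{small}, for $\eps/4$, and a box $D'\supset K$.
After removing finitely many places from $\mathcal P$, we may assume that
$D'_q=\OO_q^2$ for $q\in\mathcal P$, and that each $D_{\alpha,q}$ equals
$\iota_qV(\OO_q)$ and is spanned by the chosen basis.

We may also assume that each $q\in\mathcal P$ is cyclic for at least a quarter
of the residue classes of $b$. Indeed, the $n$-torsion over $\BB$ has
geometric monodromy group $\mathrm{SL}_2(\F_n)$. By the Chebotarev theorem over
finite fields \cite[Theorem 9.7.13]{KS99}, the proportion of such classes
differs by $o(1)$, as $Nq\to\infty$, from the proportion of matrices of
determinant $Nq$ in $\mathrm{GL}_2(\F_n)$ whose fixed space is a line.
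The latter proportion is $1/2$ or $1/3$.

As $b$ runs over $k^2\cap t\cdot D'$, the events ``$q$ is cyclic for $b$'',
for $q\in Q$, become independent as $T\to\infty$. By Chebyshev's inequality,
(b) fails for at most $(16\vol(D')/\#Q+o(1))T^{10}$ elements $b$.

For (c), define a function $\bar\psi_q$ on $V(\kappa_q)$ as follows.
It is zero unless $\bar b=\pi(\bar f)$ lies in $\BB$ and
$\#E_{\bar b}(\kappa_q)[n]=n$. In that case $\bar\psi_q(\bar f)$ is $n-1$ if
$\cl(\bar f)=0$, and $-1$ otherwise. For such $\bar b$, the group
$H^1(\kappa_q,E_{\bar b}[n])$ has order $n$, and $\Br(\kappa_q)=0$.
So the fibre above $\bar b$ consists of $n$ orbits, each of size
$\#G(\kappa_q)/n$, and exactly one of them has class zero.
Hence $\bar\psi_q$ has mean zero.

For $f\in V_\alpha(k)\cap t^wD_\alpha$, let $\bar f_q$ be the reduction of
$\iota_q^{-1}f$. If $f$ represents $(b,\xi)\in\mathcal R(t)$, then
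$\psi_q(b,\xi)=\bar\psi_q(\bar f_q)$. This follows from
Proposition \ref{models} (iii) and Hensel's lemma, applied to the \'etale
scheme of roots or flexes. The reductions $\bar f_q$ become uniform and
independent, and $|\bar\psi_q|\le2$. Therefore
\[
\sum_{f\in V_\alpha(k)\cap t^wD_\alpha}
\Bigl(\sum_{q\in Q}\bar\psi_q(\bar f_q)\Bigr)^2
\le(4\,\#Q\,\vol(D_\alpha)+o(1))\,T^{10}.
\]
So (c) fails for at most
\[
\Bigl(\frac\eps4+\frac{256M^2}{\#Q}\sum_\alpha\vol(D_\alpha)+o(1)\Bigr)T^{10}
\]
elements $b$. The number $M$ and the boxes do not depend on $Q$. It remains to
take $\#Q$ large.
\end{proof}

\begin{lemma}\label{prescribe}
Suppose that $Q$ controls $\Sel_n^S(E_b)$. For $v\in S$, let
$\theta_v\in\HH_v$ satisfy $\ob(\theta_v)=0$. Then there are a place $q\in Q$
cyclic for $b$ and a class $\xi\in\Sel_n^{S\cup\{q\}}(E_b)$ such that
\[
\xi_v=\theta_v\quad(v\in S),\qquad \xi_q\notin L_q,\qquad \ob(\xi)=0.
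\]
\end{lemma}

\begin{proof}
Choose $(q,\phi)$ inducing the form
$\eta\mapsto\sum_{v\in S}\langle\theta_v,\eta_v\rangle_v$ on $\Sel_n^S(E_b)$.
Since $\HH_q/L_q$ is dual to $L_q$, there is $\theta_q\notin L_q$ with
$\langle\theta_q,\cdot\rangle_q=-\phi$ on $L_q$.
Let $\Lambda$ be the image of $\Sel_n^{S\cup\{q\}}(E_b)$ in
$\bigoplus_{v\in S\cup\{q\}}\HH_v$. In this space, the image of
$\Sel_n^S(E_b)$ is $\Lambda\cap L_q^\perp$, and it is annihilated by
$\theta=(\theta_v)_{v\in S\cup\{q\}}$.
By Proposition \ref{duality} (ii), we get $\theta\in\Lambda+L_q$.
This gives $\xi$ with the first two properties. The third follows from
Proposition \ref{duality} (iii).
\end{proof}

\section{Quadratic twists and Mordell--Weil groups}\label{Twists}

In this section $n=2$, and $K$ is an $S$-window which is also a box. Put
\[
K(t)_{\mathrm{sf}}=\{b\in K(t):\ord_q\Delta(b)\le1\text{ for all }q\notin S\}.
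\]

\subsection{Square-free discriminants}

\begin{lemma}\label{squarefree}
For large $T$, we have $\#K(t)_{\mathrm{sf}}\gg T^{10}$.
\end{lemma}

\begin{proof}
Let $q\notin S$, so that $Nq\ge5$. Suppose that $\ord_q\Delta(b)\ge2$.
Then either $q$ divides both $A$ and $B$, or $A$ is a unit at $q$ and $B$ lies
in one of at most two classes modulo $q^2$ determined by $A$.
These conditions have measure at most $3(Nq)^{-2}$. By \eqref{box}, at least
$(c_0+o(1))T^{10}$ elements of $K(t)$ avoid them for all $q$ with $Nq\le M$.
Here
\[
c_0=\vol(K)\prod_{q\notin S}\bigl(1-3(Nq)^{-2}\bigr)>0
\]
does not depend on $M$.

Discard the $O(T^6)$ elements with $A=0$. For a given $q$, each of the two
cases contains $\ll T^{10}(Nq)^{-2}+T^4$ of the remaining elements, uniformly
in $q$. This follows from the second estimate in \eqref{box}, which in the
second case we apply to differences of values of $B$ in one class.
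By the product formula, $\ord_q\Delta(b)\ge2$ forces $Nq\ll T^6$.
There are $o(T^6)$ such places. So the places with $Nq>M$ remove
$\ll T^{10}\sum_{Nq>M}(Nq)^{-2}+o(T^{10})$ elements. Take $M$ large.
\end{proof}

\subsection{Twists with small $2$-Selmer group}

We identify $E_{b^d}[2]$ with $E_b[2]$.

\begin{proposition}\label{twist}
There is a finite set $\mathfrak D\subset k^\times$, whose elements are
integral outside $S$ and are squares in $k_v$ for $v\in S$, with the following
property. For large $T$, at least half of the elements
$b\in K(t)_{\mathrm{sf}}$ satisfy both of the conditions below.
\begin{enumerate}[(i)]
\item There is $d\in\mathfrak D$ with $\Sel_2(E_{b^d})=0$.
\item For every $(\theta_v)\in\prod_{v\in S}L_v$, there is $d\in\mathfrak D$
such that $\Sel_2(E_{b^d})$ has order $2$, and its generator $\xi$ satisfies
$\xi_v=\theta_v$ for $v\in S$.
\end{enumerate}
\end{proposition}

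\begin{proof}
The subgroup
$k^\times\prod_{v\in S}k_v^{\times2}\prod_{v\notin S}\OO_v^\times$ of
$\A^\times$ is open and of finite index. Let $\mathcal P$ be the infinite set
of places $q\notin S$ that split completely in its class field.
For $q\in\mathcal P$ there is $d_q\in k^\times$ which is a square at the places
of $S$, a uniformizer at $q$, and a unit at all other places.
For a finite set $I\subset\mathcal P$, put $d_I=\prod_{q\in I}d_q$.

Let $b\in K(t)_{\mathrm{sf}}$ and $E=E_b$. Suppose that all places of $I$ are
cyclic for $b$, and let $E'$ be the twist of $E$ by $d_I$. We compare the
Kummer images of $E$ and $E'$, as in \cite[\S2]{MR10}.

They agree at $v\in S$, since $d_I$ is a square there. At $v\notin S\cup I$,
both discriminants have valuation at most one, so both N\'eron models have
connected special fibre. The groups of points over the maximal unramified
extension are then $2$-divisible. Hence both Kummer images lie in the group of
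unramified classes. They equal it, since all three groups have order
$\#E(k_v)[2]$.

At $q\in I$, inertia acts on $E'[4]$ through a non-trivial quadratic
character. So $E'$ has no unramified point of order $4$, and the point of
order $2$ in $E'(k_q)$ has ramified Kummer class. The Kummer image of $E'$ is
therefore a line $L'_q\ne L_q$. The maps $\ob$ for $E$ and $E'$ coincide, since
both come from the action of the $2$-torsion on the $x$-line.
By Proposition \ref{models} (iv), $\ob$ vanishes on $L_q$ and on $L'_q$, but
not on all four elements of $\HH_q$. Thus the zero set of $\ob$ on $\HH_q$ is
$L_q\cup L'_q$. In particular, $L_q'$ does not depend on $I$.
We conclude that $\Sel_2(E')$ is the group
\[
R(I)=\{\xi\in\Sel_2^I(E):\xi_q\in L'_q\text{ for all }q\in I\}.
\]

Let $J\subset\mathcal P\setminus I$ be another finite set of cyclic places.
We claim that
\begin{equation}\label{descent}
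\text{if $R(I)\to\textstyle\bigoplus_{q\in J}L_q$ is surjective, then
$R(I\cup J)$ is its kernel.}
\end{equation}
The kernel is clearly contained in $R(I\cup J)$. Conversely, let
$\eta\in R(I\cup J)$. The lines $L'_q$ are isotropic, so
Proposition \ref{duality} (ii) gives
$\sum_{q\in J}\langle\xi_q,\eta_q\rangle_q=0$ for all $\xi\in R(I)$.
By surjectivity, $\eta_q\in L_q\cap L_q'=0$ for $q\in J$.
This proves the claim.

Apply Proposition \ref{control} to $K$, $\mathcal P$ and a small $\eps$, and
call the resulting set $Q$. For each $q\in Q$, apply it to $K^{[q]}$,
$\mathcal P\setminus\{q\}$ and $\eps/\#Q$, and call the resulting set $Q_q$.
Let $\mathfrak D$ consist of the $d_I$ with $I\subset Q\cup\bigcup_qQ_q$.
By Lemma \ref{squarefree}, if $\eps$ is small enough, at least half of
$K(t)_{\mathrm{sf}}$ avoids all the exceptional sets. Let $b$ be such an
element.

For (i), take a basis of the dual of $R(\emptyset)$, and extend its members
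to $\Sel_2^S(E)$. They are induced by distinct cyclic places, which form a
set $J\subset Q$. By \eqref{descent}, we have $R(J)=0$.

For (ii), take $q\in Q$ and $\xi$ as in Lemma \ref{prescribe}.
Since $\ob(\xi_q)=0$ and $\xi_q\notin L_q$, the class $\xi$ is a non-zero
element of $R(\{q\})$. Take a basis of the linear forms on $R(\{q\})$ that
vanish at $\xi$, and extend its members to $\Sel_2^{S\cup\{q\}}(E)$.
They are induced by distinct cyclic places, which form a set $J\subset Q_q$.
By \eqref{descent}, we have $R(\{q\}\cup J)=\{0,\xi\}$.
\end{proof}

\subsection{Rank one over function fields}

The following criterion is needed only for Theorem \ref{admit} (i).
Write $c_v$ for the order of the geometric component group of $E$ at $v$.

\begin{lemma}\label{rankone}
Let $k$ be a function field. Let $E$ be an elliptic curve over $k$ with
$E(k)[2]=0$, such that $\Sel_2(E)$ has order $2$, with generator $\xi$.
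Suppose that $E$ has split multiplicative reduction at a place $\mathfrak p$,
and that
\begin{itemize}
\item $M=c_{\mathfrak p}$ is a power of $2$, and $M>c_v\deg\mathfrak p$ for all
$v\ne\mathfrak p$;
\item $\xi_{\mathfrak p}$ is the Kummer class of a point that generates the
component group.
\end{itemize}
Then $E(k)$ has rank one.
\end{lemma}

\begin{proof}
The rank is at most one. Suppose that it is zero. Then $\Sha(E)[2]$ has order
$2$. Since the Cassels--Tate pairing is alternating, we get
$\Sha(E)[2^\infty]\cong\Q_2/\Z_2$. We will show that $L(E,s)$ has a simple
zero at $s=1$. This is a contradiction, because an elliptic curve of analytic
rank one over a global function field has rank one, by Qiu \cite{Qiu22}.

Let $\XX$ be the minimal elliptic surface attached to $E$ over the constant
field, and let $\overline\XX$ be its base change to the algebraic closure.
Let $\mathcal N\subset H^2(\overline\XX,\Q_2(1))$ be spanned by the zero
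section and the components of the fibres. We use three standard facts
\cite{Tat66,Gro68,Ulm11}. The natural map $\Br(\XX)\to\Sha(E)$ is an
isomorphism. The order of $L(E,s)$ at $s=1$ is the dimension of the
generalized $1$-eigenspace of Frobenius on $\mathcal N^\perp$. The dimension
of the fixed space in $\mathcal N^\perp$ is the corank of
$\Sel_{2^\infty}(E)$, which here is one. It therefore suffices to find a fixed
vector $y'\in\mathcal N^\perp$ with $y'\cdot y'\ne0$. Its orthogonal complement
in $\mathcal N^\perp$ is then a Frobenius-stable complement without non-zero
fixed vectors.

By the Kummer sequence, there is $y\in H^2(\XX,\Z_2(1))$ which maps to a
generator of the Tate module $T_2\Br(\XX)$. After subtracting a multiple of the
zero section, we may assume that $y$ has degree zero on the fibres.
By the Hochschild--Serre spectral sequence of the generic fibre, $y\bmod2$
then gives a class in $H^1(k,E[2])$. This class lifts the non-zero element of
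$\Sha(E)[2]$, so it is $\xi$.

Let $\Gamma_0,\dots,\Gamma_{M-1}$ be the components of one geometric fibre
above $\mathfrak p$, in cyclic order, with $\Gamma_0$ meeting the zero
section. Put $y_i=y\cdot\Gamma_i\in\Z_2$. The Brauer group of
$\XX_{\OO_{\mathfrak p}}$ vanishes \cite[\S3]{Gro68}. So on this scheme
$y\bmod2$ is the class of a line bundle $\mathcal L$. After twisting by an
even multiple of the zero section, $\mathcal L$ has degree zero. Its generic
fibre is a point of $E(k_{\mathfrak p})$ with Kummer class
$\xi_{\mathfrak p}$. The image of this point in the component group $\Z/M\Z$
is $\sum_ii\deg(\mathcal L|_{\Gamma_i})$. By hypothesis this image is odd.
Hence $\sum_iiy_i\in\Z_2^\times$.

The space $\mathcal N$ is an orthogonal sum. One summand is spanned by the
zero section and a fibre, and its Gram matrix is unimodular. There is one
further summand for each reducible geometric fibre, spanned by the components
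that miss the zero section. Its Gram matrix has determinant $\pm c_v$ if the
fibre lies above $v$. So the projection of $y$ to this summand has
self-intersection in $c_v^{-1}\Z_2$. For our fibre above $\mathfrak p$, the
inverse of the Cartan matrix of type $A_{M-1}$ gives the value
\[
-\sum_{i,j=1}^{M-1}\Bigl(\min(i,j)-\frac{ij}M\Bigr)y_iy_j
\equiv\frac1M\Bigl(\sum_iiy_i\Bigr)^2\pmod{\Z_2}.
\]
As $y$ is fixed by Frobenius, all $\deg\mathfrak p$ geometric fibres above
$\mathfrak p$ give the same value. Their sum has valuation
$\ord_2(\deg\mathfrak p/M)$. By the hypothesis on $M$, this is smaller than the
valuation of every other contribution, and than that of $y\cdot y\in\Z_2$.
So the projection $y'$ of $y$ to $\mathcal N^\perp$ satisfies
$y'\cdot y'\neq0$.
\end{proof}

\section{Smooth plane cubics with given Jacobian varieties}\label{Cubics}

In this section $n=3$. For $v\in S$, let $U_v\subset\PP^9(k_v)$ be an open set
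of smooth cubics, and let $\widetilde U_v\subset V^\circ(k_v)$ be the set of
their equations. The set $\pi(\widetilde U_v)$ is open, and it is stable under
$b\mapsto u\cdot b$ for $u\in k_v^\times$.

\begin{theorem}\label{transfer}
Let $K$ be an $S$-window with $K_v\subset\pi(\widetilde U_v)$ for $v\in S$.
For every $\eps>0$ there is $c>0$ with the following property. For large $T$,
all but at most $\eps T^{10}$ elements of $K(t)$ have the form $\pi(f)$, where
$f\in V(k)$ satisfies
\begin{enumerate}[(i)]
\item $H(C(f))\le cT$;
\item $C(f)\in U_v$ for all $v\in S$;
\item $C(f)(k_q)=\emptyset$ for exactly one place $q\notin S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\pi$ is open on $V^\circ(k_v)$, there are compact sets
$Z_v\subset\widetilde U_v$ with $K_v\subset\pi(Z_v)$. Let $Q$ be given by
Proposition \ref{control}, for $\eps/2$ and the set of all places outside $S$.
Suppose that $b\in K(t)$ and that $Q$ controls $\Sel_3^S(E_b)$.
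For $v\in S$, choose $f_v\in t_vZ_v$ with $\pi(f_v)=b$.
Lemma \ref{prescribe} gives a cyclic place $q\in Q$ and a class
$\xi\in\Sel_3^{S\cup\{q\}}(E_b)$ with
\[
\xi_v=\cl(f_v)\quad(v\in S),\qquad\xi_q\notin L_q,\qquad\ob(\xi)=0.
\]
In particular, $\xi\ne0$.

Apply Proposition \ref{small} to each of the windows $K^{[q]}$, $q\in Q$, with
$\eps/(2\#Q)$. We obtain a box $D\subset V(\A)$ such that, outside a further
set of at most $\eps T^{10}/2$ elements $b$, the pair $(b,\xi)$ is represented
by some $f\in V(k)\cap tD$. This form satisfies (iii) by
Proposition \ref{models} (iii).

For $v\in S$, the forms $f$ and $f_v$ are $G(k_v)$-equivalent. Hence
$t_v^{-1}f$ lies in
\[
Y_v=D_v\cap\pi^{-1}(K_v)\cap G(k_v)Z_v.
\]
This set is compact by Lemma \ref{compact} (i), and it does not depend on $b$
or $t$. By weak approximation for $G$, the open sets
$\gamma^{-1}\prod_{v\in S}\widetilde U_v$, for $\gamma\in G(k)$, cover
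$\prod_{v\in S}Y_v$. Choose a finite subcover, indexed by $\Gamma\subset G(k)$.
Then $\gamma f$ satisfies (ii) and (iii) for some $\gamma\in\Gamma$.
It also satisfies (i), because $t^{-1}\gamma f$ lies in the fixed compact set
$\Gamma D\subset V(\A)$.
\end{proof}

We define the \emph{height} of $E=E_{(A,B)}$ by
\[
H(E)=\min\bigl\{|u|^{12}: u\in\A^\times,\
|A|_v\le|u_v|_v^4\text{ and }|B|_v\le|u_v|_v^6\text{ for all }v\bigr\}.
\]
It depends only on the isomorphism class of $E$. Up to bounded factors, it is
the twelfth power of the height in \cite{BSW26}, and over $\Q$ it is the height
in \cite{Ish15}.

\begin{proof}[Proof of Theorem \ref{jac}]
Choose $t$ with $T\asymp X$. Suppose that $H(E)\le X^{12}$, and take $u$ as in
the definition. After enlarging $u_{v_0}$, we may assume that $|u|\asymp T$.
The id\`ele classes with norm in a compact subset of $(0,\infty)$ form a
compact set. So $u\in k^\times t\omega$ for a fixed compact set
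$\omega\subset\A^\times$. Hence $E\cong E_b$ with $b\in k^2\cap t\cdot D$,
where $D\subset\A^2$ is a fixed box. Enlarge $S$ so that $D_v=\OO_v^2$ for
$v\notin S$.

For $v\in S$, the locus $\Delta=0$ in $D_v$ is compact and has measure zero.
Cover it by the interiors of finitely many products of balls of small total
measure, and let $K_v$ be the complement of these interiors in $D_v$.
This defines an $S$-window $K$. By \eqref{box}, we can arrange that at most
$\eps X^{10}/2$ points of $k^2\cap t\cdot D$ lie outside $K(t)$.
Now apply Theorem \ref{transfer}, taking for $U_v$ the set of all smooth cubics.
\end{proof}

\section{Applications to the local-global principle and proofs of
Theorems \ref{fail} and \ref{admit}}\label{LG}

We recall Ishitsuka's criteria.

\begin{proposition}[{\cite[Proposition 7.1, Corollaries 7.4 and 8.3]{Ish15}}]
\label{criteria}
Let $C$ be a smooth plane cubic over a field $F$.
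\begin{enumerate}[(i)]
\item If $\Jac(C)(F)=0$, then $C$ has no linear determinantal representation
over $F$.
\item If $3\Jac(C)(F)\neq0$, then $C$ has one. This is always the case when
$F$ is a local field.
\end{enumerate}
\end{proposition}

Here is the precise form of our main result.

\begin{theorem}\label{precise}
Let $S_0$ be a finite set of places of $k$, let $U_v\subset\PP^9(k_v)$ be
non-empty and open for $v\in S_0$, and let $r\in\{0,1\}$. For large $X$, there
are $\gg X^{10}$ smooth plane cubics $C$ over $k$ with $H(C)\le X$ such that
\begin{enumerate}[(i)]
\item $C\in U_v$ for $v\in S_0$, and $C(k_q)=\emptyset$ for exactly one place
$q\notin S_0$;
\item $\Jac(C)(k)$ is torsion-free, and $\Sel_2(\Jac(C))$ has dimension $r$;
\item if $k$ is a function field, then $\Jac(C)(k)\cong\Z^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first choose a window. Shrink each $U_v$ so that it consists of smooth
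cubics. Take distinct finite places $v_1,v_2,v_3\notin S_0$ not dividing $6$.
If $k$ is a number field, take $v_1$ and $v_2$ of different residue
characteristics. Let $S\supset S_0\cup\{v_1,v_2,v_3\}$ be as in
\S\ref{Settings}. For $v\in S\setminus S_0$, let $U_v$ be the open set of
smooth cubics with a $k_v$-point. It contains the Weierstrass cubics, so
$\pi(\widetilde U_v)=\BB(k_v)$.

For each $v\in S$, choose a product $K_v\subset\pi(\widetilde U_v)$ of two
closed balls. For $v=v_1,v_2$, we require that $\ord_vA=\ord_vB=1$ on $K_v$.
If $k$ is a function field, we choose $K_{v_3}$ last. By compactness, there is
an upper bound $c_*\ge4$ for the numbers $c_v$ of the curves in $K_v$, for
$v\in S\setminus\{v_3\}$. Fix a power $M>c_*\deg v_3$ of $2$. We require that
the curves in $K_{v_3}$ have split multiplicative reduction of type $I_M$.
This is a non-empty open condition.

Let $\mathfrak D$ be given by Proposition \ref{twist}. By that proposition and
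Lemma \ref{squarefree}, there are $\gg T^{10}$ elements
$b\in K(t)_{\mathrm{sf}}$ for which we can choose $d=d(b)\in\mathfrak D$ so
that $E=E_{b^d}$ has $2$-Selmer group of dimension $r$. For $v\in S$, the
curve $E$ is isomorphic over $k_v$ to a curve in $K_v$.

At $v_1$ and $v_2$, the curve $E$ has reduction of type II. So $E(k_{v_i})$ is
a pro-$p_i$ group, where $p_i$ is the residue characteristic. If $k$ is a
number field, it follows that $E(k)$ is torsion-free. In characteristic $p$,
only $p$-power torsion is possible. A rational point of order $p$ would make
$j(E)$ a $p$-th power, because the dual of the quotient by that point is
purely inseparable of degree $p$. But $\ord_{v_1}j(E)=1$.
So $E$ has the properties in (ii).

Suppose that $k$ is a function field and $r=1$. In
Proposition \ref{twist} (ii), we take for $\theta_{v_3}$ the Kummer class of a
point that generates the component group. Outside $S$, the curve $E$ has
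reduction of type $I_0$, $I_1$ or $I_0^*$, so $c_v\le4$ there.
Lemma \ref{rankone} then shows that $E(k)\cong\Z$. For $r=0$, property (iii)
follows from (ii).

We now pass to cubics. For $d\in\mathfrak D$, let $K^d$ be the $S$-window with
$K^d_v=\sqrt d\cdot K_v\subset\pi(\widetilde U_v)$ for $v\in S$.
The map $b\mapsto b^d$ is an injection $K(t)\to K^d(t)$.
Apply Theorem \ref{transfer} to the finitely many windows $K^d$, with $\eps$
sufficiently small. We find a constant $c$ such that, for $\gg T^{10}$ of our
elements $b$, there is a form $f$ with $\pi(f)=b^{d(b)}$ whose cubic has height
at most $cT$ and satisfies (i)--(iii).

Each cubic arises from boundedly many $b$. Indeed, if $b$ and $b'$ give the
same cubic and $d(b)=d(b')$, then $b'=u\cdot b$ with $u\in k^\times$.
Since $u^{12}=\Delta(b')/\Delta(b)$, the element $u$ is a unit outside $S$,
and $|u|_v$ is bounded independently of $t$ for $v\in S$.
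This leaves finitely many possibilities for $u$.
Finally, choose $t$ with $X\ll cT\le X$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{fail} and \ref{admit}]
There are $O(X^{10})$ points of height at most $X$ in $\PP^9(k)$.
So the cubics in Theorem \ref{precise} form a positive proportion.
For $r=0$, their Jacobians have trivial Mordell--Weil group, and they fail the
local-global principle by Proposition \ref{criteria}. For $r=1$, their
Jacobians have rank one under either assumption of Theorem \ref{admit}.
They admit linear determinantal representations by
Proposition \ref{criteria} (ii).
\end{proof}

If no local conditions are imposed, the exceptional place can be fixed in
advance.

\begin{proposition}\label{oneplace}
Let $\mathfrak p$ be any finite place of $k$. A positive proportion of smooth
plane cubics over $k$ have a $k_v$-point for every $v\ne\mathfrak p$ and fail
the local-global principle for the existence of linear determinantal
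representations.
\end{proposition}

\begin{proof}
Follow the proof of Theorem \ref{precise} with $r=0$ and
$S_0=\{\mathfrak p\}$, taking for $U_{\mathfrak p}$ the set of all smooth
cubics. The curve $y^2=x^3+1$ has a rational point of order $3$. So we can
choose $K_{\mathfrak p}$ so that all its curves have a $k_{\mathfrak p}$-point
of order $3$. Each resulting curve $E=E_{b^d}$ then satisfies $E(k)=0$ and
$H^1(k_{\mathfrak p},E[3])\ne0$. By Proposition \ref{duality}, there is a
non-zero class $\xi\in\Sel_3^{\{\mathfrak p\}}(E)\subset\Sel_3^S(E)$, and
$\ob(\xi)=0$. Apply Proposition \ref{small} to the windows $K^d$, in place of
Theorem \ref{transfer}. It represents $\gg T^{10}$ of these classes by cubics of
height $O(T)$, and these cubics have points at all places other than
$\mathfrak p$. The rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{CFOSS08}

\bibitem[Bha14]{Bha14} M.~Bhargava,
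\emph{A positive proportion of plane cubics fail the Hasse principle},
arXiv:1402.1131.

\bibitem[BGW15]{BGW15} M.~Bhargava, B.~H.~Gross and X.~Wang,
\emph{Arithmetic invariant theory II: Pure inner forms and obstructions to the
existence of orbits}, in: Representations of reductive groups,
Progr. Math. 312, Birkh\"auser, 2015.

\bibitem[BKLPR15]{BKLPR15} M.~Bhargava, D.~M.~Kane, H.~W.~Lenstra, B.~Poonen
and E.~Rains, \emph{Modeling the distribution of ranks, Selmer groups, and
Shafarevich--Tate groups of elliptic curves},
Camb. J. Math. 3 (2015), 275--321.

\bibitem[BS15a]{BS15a} M.~Bhargava and A.~Shankar,
\emph{Binary quartic forms having bounded invariants, and the boundedness of
the average rank of elliptic curves}, Ann. of Math. 181 (2015), 191--242.

\bibitem[BS15b]{BS15b} M.~Bhargava and A.~Shankar,
\emph{Ternary cubic forms having bounded invariants, and the existence of a
positive proportion of elliptic curves having rank $0$},
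Ann. of Math. 181 (2015), 587--621.

\bibitem[BSW26]{BSW26} M.~Bhargava, A.~Shankar and X.~Wang,
\emph{Geometry-of-numbers methods over global fields II: Coregular
representations}, arXiv:2604.16978.

\bibitem[BSk14]{BSk14} M.~Bhargava and C.~Skinner,
\emph{A positive proportion of elliptic curves over $\Q$ have rank one},
J. Ramanujan Math. Soc. 29 (2014), 221--242.

\bibitem[Cla06]{Cla06} P.~L.~Clark,
\emph{There are genus one curves of every index over every number field},
J. Reine Angew. Math. 594 (2006), 201--206.

\bibitem[CTS26]{CTS26} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov,
\emph{Hasse principles from BSD for small Selmer corank}, arXiv:2612.02859.

\bibitem[CFOSS08]{CFOSS08} J.~E.~Cremona, T.~A.~Fisher, C.~O'Neil, D.~Simon and
M.~Stoll, \emph{Explicit $n$-descent on elliptic curves, I. Algebra},
J. Reine Angew. Math. 615 (2008), 121--155.

\bibitem[CFS10]{CFS10} J.~E.~Cremona, T.~A.~Fisher and M.~Stoll,
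\emph{Minimisation and reduction of $2$-, $3$- and $4$-coverings of elliptic
curves}, Algebra Number Theory 4 (2010), 763--820.

\bibitem[Fis08]{Fis08} T.~A.~Fisher,
\emph{The invariants of a genus one curve},
Proc. Lond. Math. Soc. 97 (2008), 753--782.

\bibitem[Gro68]{Gro68} A.~Grothendieck, \emph{Le groupe de Brauer III},
in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[Ish15]{Ish15} Y.~Ishitsuka,
\emph{A positive proportion of cubic curves over $\Q$ admit linear
determinantal representations}, arXiv:1512.05167.

\bibitem[KS99]{KS99} N.~M.~Katz and P.~Sarnak,
\emph{Random matrices, Frobenius eigenvalues, and monodromy},
Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[KMR13]{KMR13} Z.~Klagsbrun, B.~Mazur and K.~Rubin,
\emph{Disparity in Selmer ranks of quadratic twists of elliptic curves},
Ann. of Math. 178 (2013), 287--320.

\bibitem[MR10]{MR10} B.~Mazur and K.~Rubin,
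\emph{Ranks of twists of elliptic curves and Hilbert's tenth problem},
Invent. Math. 181 (2010), 541--575.

\bibitem[Mil06]{Mil06} J.~S.~Milne, \emph{Arithmetic duality theorems},
2nd ed., BookSurge, 2006.

\bibitem[ONe02]{ONe02} C.~O'Neil,
\emph{The period-index obstruction for elliptic curves},
J. Number Theory 95 (2002), 329--339.

\bibitem[OAI26]{OAI26} OpenAI,
\emph{The Selmer converse for elliptic curves at every prime},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[PR12]{PR12} B.~Poonen and E.~Rains,
\emph{Random maximal isotropic subspaces and Selmer groups},
J. Amer. Math. Soc. 25 (2012), 245--269.

\bibitem[Qiu22]{Qiu22} C.~Qiu,
\emph{The Gross--Zagier--Zhang formula over function fields},
Math. Ann. 384 (2022), 625--731.

\bibitem[Spr94]{Spr94} T.~A.~Springer,
\emph{Reduction theory over global fields},
Proc. Indian Acad. Sci. Math. Sci. 104 (1994), 207--216.

\bibitem[Tat66]{Tat66} J.~Tate,
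\emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog},
S\'eminaire Bourbaki, Exp. 306, 1966.

\bibitem[Ulm11]{Ulm11} D.~Ulmer, \emph{Elliptic curves over function fields},
in: Arithmetic of $L$-functions, IAS/Park City Math. Ser. 18,
Amer. Math. Soc., 2011.

\bibitem[Wei74]{Wei74} A.~Weil, \emph{Basic number theory}, 3rd ed.,
Springer, 1974.

\end{thebibliography}

\end{document}
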